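\documentclass[aps,prd,nofootinbib,floatfix,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\newcommand{\pair}[1]{\langle\!\langle #1\rangle\!\rangle}
\allowdisplaybreaks[1]

\begin{document}

\title{Sum-rule bounds on dark matter capture in white dwarfs with a light scalar mediator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
White dwarf limits on dark matter interacting through a light scalar have been derived by treating the ions as free targets. This approximation fails at the small momentum transfers that a light mediator selects. Here we prove a lower bound on the optically thin capture rate that holds to all orders in the screened Coulomb interaction of the ions. It is valid for any mediator mass and temperature, in a liquid or a crystal, and needs no model of the phonon spectrum. Assuming that the globular cluster Messier 4 contains dark matter, we obtain closed-form limits down to a mediator mass of 10 keV. There, the product of the dark matter and nucleon couplings cannot exceed $2\times10^{-11}$ for dark matter masses of 1--300 MeV. We also show that, for a heavy mediator and dark matter masses of 5--40 GeV, ion motion and correlations lower the capture rate of the heaviest white dwarf by less than 18\%. This excludes, in that mass range, the suppression by up to two orders of magnitude that has been attributed to zero-point motion.
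\end{abstract}
\maketitle

\section{Introduction}

Dark matter (DM) lighter than a GeV leaves very little recoil energy in a nucleus, which makes it difficult to find in direct detection experiments. Many models of such DM contain a light mediator, and its propagator pushes the scattering towards even smaller momentum transfers.

White dwarfs (WDs) are sensitive to these soft collisions, since a tiny energy loss is enough to bind a DM particle to the star. The captured particles later annihilate, and the heat released cannot exceed the observed luminosity. This argument has been applied to the cold WDs of the globular cluster Messier 4 (M4) for contact interactions~\cite{McCullough,Dasgupta19,Bell21} and for light mediators~\cite{Dasgupta20,RQ}. In particular, Ramirez-Quezada~\cite{RQ} obtained limits for a scalar of mass $m_\phi=1$ and 10 MeV, and regarded those for lighter scalars as unreliable. In all these works the ions are free.

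The ions in a cold WD, however, form a strongly coupled quantum plasma. The work closest to ours is that of DeRocco, Galanis and Lasenby~\cite{DeRocco}. With a simplified model of the medium, they showed that phonon emission dominates the capture of light DM, for vector and heavy scalar mediators. An approximate harmonic-lattice structure factor was used in Refs.~\cite{AcevedoBramante,Bell24,Bhattacharjee}. Acevedo, Leane and Santos-Olmsted~\cite{Acevedo} included the zero-point motion of the ions, and found capture rates in M4 up to two orders of magnitude below those for ions at rest. Each of these results depends on an approximation to the ion dynamics. Sum rules avoid this dependence, and have been used to bound DM scattering rates from \emph{above}~\cite{Lasenby,DeRocco,Barker}. An exclusion requires a bound from \emph{below}, which to our knowledge has not been given.

In this work we derive such a bound, Eq.~\eqref{eq:main}. The main step is an inequality for the third frequency moment of the ion structure factor that involves only the composition, density and temperature. We use it to replace the limits of Ref.~\cite{RQ} with ones that hold in the interacting plasma, to extend them by two orders of magnitude in $m_\phi$, and to test the suppression found in Ref.~\cite{Acevedo}. Like all limits from M4, ours are conditional on the DM content of the cluster, which has not been established~\cite{Garani}.

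Section~\ref{sec:scattering} describes DM-ion scattering in the plasma and proves the moment inequality. Section~\ref{sec:capture} converts it into a bound on the capture rate. The limits and the comparison with earlier work are in Sec.~\ref{sec:results}, and our conclusions are in Sec.~\ref{sec:conclusion}.

\section{DM-ion scattering in the stellar plasma}\label{sec:scattering}

We consider the model of Ref.~\cite{RQ}, in which a Dirac fermion $\chi$ couples to nucleons through a scalar $\phi$. We call $g$ the product of the DM and nucleon couplings, so that $g=g_\chi g_{SM}c_1$ in the notation of that work. An ion with mass number $A$ and form factor $F$ produces a potential of magnitude
\begin{equation}
V(q)=\frac{gAF(q)}{q^2+m_\phi^2}.
\end{equation}
The DM-proton cross section at zero momentum transfer is $\sigma_p=g^2\mu_p^2/(\pi m_\phi^4)$, where $\mu_p$ is the reduced mass.

For the WD interior we adopt the standard one-component plasma. It consists of $N$ ions of mass $m_T$, charge $Z$ and number density $n_T$, statically screened by degenerate electrons,
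\begin{equation}
H=\sum_i\frac{p_i^2}{2m_T}+\Phi,\qquad \Phi=\sum_{i<j}U(r_{ij}),\label{eq:H}
\end{equation}
with $U(r)=Z^2\alpha\,e^{-\kappa r}/r$. Here $\kappa^2=4\alpha p_FE_F/\pi$, where $p_F$ is the electron Fermi momentum and $E_F^2=p_F^2+m_e^2$. The plasma frequency, sound speed and ion-sphere radius are defined by
\begin{equation}
\omega_p^2=\frac{4\pi Z^2\alpha n_T}{m_T},\quad c_s=\frac{\omega_p}{\kappa},\quad a^3=\frac{3}{4\pi n_T}.
\end{equation}
Exchange of ions is negligible at WD densities, so we treat them as distinguishable. They occupy a large periodic box and are in equilibrium at temperature $T_\star$. Nothing else is assumed about their state.

Let $|k\rangle$ be the eigenstates of $H$, with Boltzmann weights $P_k$, and let $\omega_{lk}=E_l-E_k$. In the Born approximation the DM probes the dynamic structure factor
\begin{equation}
S(q,\omega)=\frac1N\sum_{k,l}P_k\,|\langle l|\rho_{\bm q}|k\rangle|^2\,\delta(\omega-\omega_{lk}),
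\end{equation}
where $\rho_{\bm q}=\sum_ie^{i\bm q\cdot\bm r_i}$ and we average over the direction of $\bm q$. For free ions at rest, $S=\delta(\omega-E_R)$ with $E_R=q^2/2m_T$. In general $S$ is unknown, and we will use only two of the moments
\begin{equation}
s_j=\int_0^\infty d\omega\,\omega^j\,\tilde S,\qquad \tilde S=(1-e^{-\omega/T_\star})S.
\end{equation}
Notice that $0\le\tilde S\le S$ for $\omega>0$. Elastic Bragg scattering, which cannot capture DM, does not contribute to $\tilde S$.

The odd moments are double commutators. For any operator $B$ we define
\begin{align}
D(B)&=\tfrac12\langle[B^\dagger,[H,B]]\rangle\nonumber\\
&=\tfrac12\sum_{k,l}(P_k-P_l)\,\omega_{lk}\,|\langle l|B|k\rangle|^2\ \ge0 .\label{eq:D}
\end{align}
Then $s_1=D(\rho_{\bm q})/N=E_R$, which is the $f$-sum rule, and $s_3=D([H,\rho_{\bm q}])/N$. The exact expression for $s_3$~\cite{Puff} depends on the kinetic energy and on the pair correlations of the ions. We now remove both dependences.

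For a unit vector $\bm e$, consider the current
\begin{equation}
J_{\bm e}=\sum_ie^{i\bm q\cdot\bm r_i}\,\bm e\cdot(\bm p_i+\bm q/2),
\end{equation}
so that $[H,\rho_{\bm q}]=qJ_{\hat{\bm q}}/m_T$. Since $D\ge0$, adding the two transverse currents can only increase the result,
\begin{equation}
s_3\le\frac{q^2}{Nm_T^2}\sum_{\bm e}D(J_{\bm e}),\label{eq:trace}
\end{equation}
where the sum is over an orthonormal basis containing $\hat{\bm q}$. This step imitates the Kohn sum rule, which fixes the sum of the three squared phonon frequencies of a Coulomb lattice.

In $2D(J_{\bm e})$, the kinetic energy of an ion contributes $h(\bm p+\bm q/2)-h(\bm p-\bm q/2)$, with $h(\bm p)=(\bm q\cdot\bm p)(\bm e\cdot\bm p)^2/m_T$. Summed over $\bm e$, this equals
\begin{equation}
\frac{q^2}{m_T}\left[p^2+2(\hat{\bm q}\cdot\bm p)^2+\frac{q^2}{4}\right].
\end{equation}
The potential energy contributes
\begin{multline}
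\sum_{i,j}e^{-i\bm q\cdot\bm r_i}\,\bm e\cdot\nabla_i\left(e^{i\bm q\cdot\bm r_j}\,\bm e\cdot\nabla_j\Phi\right)\\
=\sum_{i\ne j}(1-\cos\bm q\cdot\bm r_{ij})\,(\bm e\cdot\nabla)^2U(r_{ij}),
\end{multline}
where we used $\sum_j\nabla_j\Phi=0$. The sum over $\bm e$ gives $\nabla^2U=\kappa^2U-4\pi Z^2\alpha\,\delta^3(\bm r)$, and the factor $1-\cos\bm q\cdot\bm r$ removes the delta function. After averaging over $\hat{\bm q}$, Eq.~\eqref{eq:trace} becomes
\begin{equation}
\frac{s_3}{E_R}\le E_R^2+\frac{20}{3}KE_R+\frac{\kappa^2}{m_T}\pair{[1-j_0(qr)]\,U}.\label{eq:s3a}
\end{equation}
Here $K$ is the mean kinetic energy per ion, $j_0(x)=\sin x/x$, and $\pair{X}=N^{-1}\langle\sum_{i\neq j}X(r_{ij})\rangle$. Because $1-j_0(x)\le\min(5/4,\,x^2/6)$ and $U>0$, it remains to bound $\pair{U}$, $\pair{r^2U}$ and $K$.

First, the free energy is a concave function of the strength of $\Phi$. Its derivative $\langle\Phi\rangle$ is therefore largest for the ideal gas, where the ions are uniformly distributed. This is the Gibbs--Bogoliubov inequality, and it gives
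\begin{equation}
\pair{U}\le n_T\int d^3r\,U=m_Tc_s^2.\label{eq:U}
\end{equation}

Second, we use Onsager's positivity argument~\cite{Onsager,LiebNarnhofer}. If a function $Y$ has a non-negative Fourier transform $\hat Y$, then $\sum_{i,j}Y(r_{ij})\ge0$, and hence $\pair{Y}\ge-Y(0)$. We choose
\begin{equation}
Y=\frac{16}{15\kappa^2}\,(U-U_4)-\frac{r^2U}{6},\quad U_4=Z^2\alpha\frac{e^{-4\kappa r}}{r}.
\end{equation}
At wave number $k$, with $x=k^2+\kappa^2$, its transform is
\begin{equation}
\frac{\hat Y}{4\pi Z^2\alpha}=\frac{16}{x(x+15\kappa^2)}-\frac{\kappa^2-k^2/3}{x^3}.
\end{equation}
Since $x\ge\kappa^2$, the first fraction is at least $1/x^2$ and the second is at most $1/x^2$, so $\hat Y\ge0$. Using $Y(0)=16Z^2\alpha/5\kappa$, $U_4\ge0$ and Eq.~\eqref{eq:U}, we find
\begin{align}
\frac{\kappa^2}{6m_T}\pair{r^2U}&\le\frac{16}{15}\left(c_s^2+\frac{3\kappa Z^2\alpha}{m_T}\right)\nonumber\\
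&=\frac{16}{15}(1+\kappa^3a^3)\,c_s^2 .\label{eq:r2U}
\end{align}

Third, we bound $K$ in the manner of Falk and Bruch~\cite{FalkBruch}. For the momentum of one ion we define the non-negative weights
\begin{equation}
W_{kl}=|\langle l|\bm p_1|k\rangle|^2\,\frac{P_k-P_l}{\omega_{lk}},
\end{equation}
where the fraction means $P_k/T_\star$ if $\omega_{lk}=0$. A shift $\bm p_1\to\bm p_1-\bm b$ in $H$ only adds a phase to a positive path integral, so it cannot lower the free energy. At second order in $\bm b$, summed over three directions, this says that $\sum W_{kl}\le3m_T$. Equations~\eqref{eq:D} and \eqref{eq:U} also give
\begin{equation}
\sum W_{kl}\,\omega_{lk}^2=\langle\nabla_1^2\Phi\rangle\le\kappa^2\pair{U}\le m_T\omega_p^2 .
\end{equation}
Now $2m_TK=\sum W_{kl}(\omega_{lk}/2)\coth(\omega_{lk}/2T_\star)$. From $y\coth y\le1+|y|$ and the Cauchy--Schwarz inequality,
\begin{equation}
K\le\frac32T_\star+\frac{\sqrt3}{4}\,\omega_p .\label{eq:K}
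\end{equation}

We insert Eqs.~\eqref{eq:U}, \eqref{eq:r2U} and \eqref{eq:K} in Eq.~\eqref{eq:s3a} and use $5/\sqrt3<3$. The two moments then obey
\begin{equation}
s_1=E_R,\qquad s_3\le E_R\,\varpi^2(q),\label{eq:moments}
\end{equation}
with
\begin{multline}
\varpi^2(q)=E_R^2+(3\omega_p+10T_\star)E_R\\
+\min\left[\frac54\,\omega_p^2,\ \frac{16}{15}(1+\kappa^3a^3)\,c_s^2q^2\right].\label{eq:varpi}
\end{multline}
These relations hold for the full Hamiltonian~\eqref{eq:H}. They therefore include zero-point motion, anharmonicity, and Umklapp and multiphonon processes.

\section{Dark matter capture in cold white dwarfs}\label{sec:capture}

A DM particle with speed $u$ far from the star has speed $w=(u^2+v_e^2)^{1/2}$ at a point where the escape velocity is $v_e$. For an ambient DM density $\rho_\chi$, the optically thin capture rate is~\cite{Gould,Bell21}
\begin{equation}
C=\frac{\rho_\chi}{m_\chi}\int d^3r\int_0^\infty du\,\frac wu f_{\rm MB}(u)\,\Omega^-(w).\label{eq:C}
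\end{equation}
The speed distribution in the frame of the star is
\begin{equation}
f_{\rm MB}=\sqrt{\frac6\pi}\frac{u}{v_dv_\star}\,e^{-3(u^2+v_\star^2)/2v_d^2}\sinh\frac{3uv_\star}{v_d^2},
\end{equation}
where $v_\star$ is the speed of the WD and $v_d$ is the DM dispersion. Capture requires an energy loss above $m_\chi u^2/2$. The golden rule, averaged over the orientation of the medium, gives
\begin{equation}
\Omega^-=\frac{n_T}{4\pi w}\int dq^2\,V^2\int_{m_\chi u^2/2}^{qw-q^2/2m_\chi}d\omega\,S(q,\omega).
\end{equation}
Here and below, an $\omega$ integral vanishes when its limits are in the wrong order.

Replacing $w$ by $v_e$ in the upper limit can only reduce the rate. We then exchange the $u$ and $\omega$ integrals, as in Ref.~\cite{DeRocco}, and obtain
\begin{equation}
C\ge\frac{\rho_\chi}{4\pi m_\chi}\int d^3r\,n_T\int dq^2\,V^2\int_0^{\omega_m}d\omega\,G\,S,\label{eq:CG}
\end{equation}
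where
\begin{equation}
\omega_m=qv_e-\frac{q^2}{2m_\chi},\quad G(\omega)=\int_0^{\sqrt{2\omega/m_\chi}}\!du\,\frac{f_{\rm MB}}{u}.
\end{equation}

Soft collisions capture only the slowest particles, so we need a lower bound on $G$. Let $\epsilon=G(\infty)/G'(0)$ and $\eta=G(\epsilon)$. We have $G'\propto e^{-3u^2/2v_d^2}\sinh z/z$ with $z=3uv_\star/v_d^2$. The product formula $\sinh z/z=\prod_{j\ge1}(1+z^2/\pi^2j^2)$ shows that $\ln G'$ is concave in $\omega\propto u^2$, so $G'$ has a single maximum. The function $G-\eta\,\omega/\epsilon$ vanishes at $\omega=0$ and $\omega=\epsilon$. Its derivative starts positive and changes sign only once, so the function is non-negative in between. As $G$ is increasing,
\begin{equation}
G(\omega)\ge\eta\,\min(1,\omega/\epsilon).\label{eq:G}
\end{equation}

The moments enter through the polynomial $\Pi(t)=(3t-t^3)/2$. For $t\ge0$ it satisfies $\Pi\le\min(1,3t/2)$, and it is negative for $t>\sqrt3$. We set
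\begin{equation}
\nu=\max\left(\varpi,\,3\epsilon/2\right).
\end{equation}
If $\omega_m\ge\sqrt3\,\nu$, Eq.~\eqref{eq:G} implies $G(\omega)\Theta(\omega_m-\omega)\ge\eta\,\Pi(\omega/\nu)$ for every $\omega>0$. With $S\ge\tilde S\ge0$ and Eq.~\eqref{eq:moments}, it follows that
\begin{equation}
\int_0^{\omega_m}d\omega\,G\,S\ge\eta\left(\frac{3s_1}{2\nu}-\frac{s_3}{2\nu^3}\right)\ge\eta\,\frac{E_R}{\nu}.
\end{equation}
For all other $q$ we use only that the integral is non-negative. Equation~\eqref{eq:CG} then gives our main result,
\begin{equation}
C\ge\frac{\rho_\chi\eta\,g^2A^2}{4\pi m_\chi}\int d^3r\,n_T\int dq^2\,\frac{F^2(q)\,S_{\rm min}(q,r)}{(q^2+m_\phi^2)^2},\label{eq:main}
\end{equation}
where
\begin{equation}
S_{\rm min}=\frac{E_R}{\nu}\,\Theta\!\left(qv_e-\frac{q^2}{2m_\chi}-\sqrt3\,\nu\right).\label{eq:Smin}
\end{equation}
It holds for any $m_\phi$, $m_\chi$ and $T_\star$, whatever the phase of the plasma.

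We can judge how much is lost by comparing $E_R/\varpi$ with the known behaviour of a cold crystal. This comparison is not part of the proof. For $E_R\gg\omega_p$ the ratio tends to 1, the free-ion value. For $q\ll\kappa$ it is within 7\% of the acoustic-phonon weight $q/2m_Tc_s$ at the central densities considered below. In between, the usual harmonic-lattice weight is $(E_R/\omega_p)(1+\kappa^2/q^2)^{1/2}$ inside the first Brillouin zone and $1-\exp(-2.8E_R/\omega_p)$ outside it~\cite{Baiko,Bell24}. These exceed $E_R/\varpi$ by at most a factor of 3.2, or 1.8 in the coupling. The step function in Eq.~\eqref{eq:Smin} causes a further loss, mainly for light DM with a heavy mediator.

\section{Results and discussion}\label{sec:results}

We use the two carbon-12 configurations of Ref.~\cite{Bell21} listed in Table~\ref{tab:stars}, with $T_\star=10^5$ K. The heavy one models the M4 star studied in Ref.~\cite{RQ}.\footnote{Ref.~\cite{RQ} uses a different equation of state and finds a radius of 870 km.} The light one models the M4 star of radius about 9000 km used in Ref.~\cite{Dasgupta19}. The luminosities $L_\gamma$ are taken from these two works.

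For the cluster we adopt the usual values $\rho_\chi=798\,{\rm GeV\,cm^{-3}}$, $v_\star=20\,{\rm km\,s^{-1}}$ and $v_d=8\,{\rm km\,s^{-1}}$~\cite{McCullough}. Then $\eta$ and $G(\infty)$ equal $1/v_\star$ to better than one part in $10^4$, and
\begin{equation}
\epsilon\simeq\sqrt{\frac{\pi}{54}}\,\frac{m_\chi v_d^3}{v_\star}\,e^{3v_\star^2/2v_d^2}=8.1\times10^{-7}\,m_\chi .
\end{equation}

\begin{table}
\caption{Benchmark WDs. The first four rows are from Ref.~\cite{Bell21}, and $v_R$ is the escape velocity at the surface. The values of $\omega_p$, $\kappa$, $q_*$ and $q_s$ refer to the centre.}\label{tab:stars}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & Heavy & Light\\ \hline
$M_\star$ [$M_\odot$] & 1.384 & 0.490\\
$R_\star$ [km] & 1250 & 9390\\
$\rho_c$ [g cm$^{-3}$] & $1.14\times10^{10}$ & $1.98\times10^6$\\
$v_R$ & 0.0570 & 0.0124\\
$L_\gamma$ [GeV s$^{-1}$] & $10^{31}$ & $2.5\times10^{31}$\\
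$\omega_p$ [keV] & 36.0 & 0.475\\
$\kappa$ [MeV] & 0.888 & 0.0588\\
$q_*$ [MeV] & 34.8 & 4.11\\
$q_s$ [MeV] & 955 & 192\\
$\delta$ & 0.035 & 0.0046
\end{tabular}
\end{ruledtabular}
\end{table}

Equation~\eqref{eq:main} can be integrated over any stellar profile. To obtain limits in closed form, we bound its integrand by a single function for the whole star. We define
\begin{align}
q_*^2&=m_T(3\omega_p+10T_\star),\nonumber\\
\bar c^{\,2}&=\frac{16}{15}(1+\kappa^3a^3)\,c_s^2+\frac{q_*^2}{2m_T^2},
\end{align}
and $q_s=2m_T\bar c$. Equation~\eqref{eq:varpi} implies
\begin{equation}
\varpi\le E_R+\min\left(\bar c\,q,\ q_*^2/2m_T\right).\label{eq:simple}
\end{equation}
Both $q_*$ and $\bar c$ grow with density, so their central values may be used everywhere. With these values the right-hand side also exceeds $3\epsilon/2$, provided that $q\ge q_0\equiv3\epsilon/v_R$ and $3m_T\epsilon\le q_*^2$. The latter holds for $m_\chi\le44$ GeV in the heavy star and $m_\chi\le0.6$ GeV in the light one. Wherever the step function equals one, we then have
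\begin{equation}
S_{\rm min}\ge\max\left(\frac{q}{q+q_s},\ \frac{q^2}{q^2+q_*^2}\right).\label{eq:Ssimple}
\end{equation}
The two expressions cross at $q_1=q_*^2/q_s$.

\begin{table*}
\caption{Upper limits on $g=g_\chi g_{SM}c_1$, obtained by substitution in Eqs.~\eqref{eq:I} and \eqref{eq:limit} and rounded upwards. They assume $\rho_\chi=798\,{\rm GeV\,cm^{-3}}$ and the optically thin limit.}\label{tab:limits}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
WD & $m_\chi$ [MeV] & $Q$ [MeV] & $m_\phi=10$ keV & $m_\phi=100$ keV & $m_\phi=1$ MeV & $m_\phi=10$ MeV\\ \hline
Heavy & 1 & 0.070 & $1.9\times10^{-11}$ & $1.8\times10^{-10}$ & $1.4\times10^{-8}$ & $1.4\times10^{-6}$\\
Heavy & 10 & 0.70 & $1.7\times10^{-11}$ & $5.9\times10^{-11}$ & $5.6\times10^{-10}$ & $4.4\times10^{-8}$\\
Heavy & 100 & 9.2 & $1.7\times10^{-11}$ & $5.1\times10^{-11}$ & $1.3\times10^{-10}$ & $6.1\times10^{-10}$\\
Heavy & 300 & 31 & $2.0\times10^{-11}$ & $5.0\times10^{-11}$ & $1.1\times10^{-10}$ & $2.3\times10^{-10}$\\
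Light & 100 & 2.3 & $2.2\times10^{-11}$ & $3.3\times10^{-11}$ & $7.8\times10^{-11}$ & $2.2\times10^{-9}$\\
Light & 300 & 7.0 & $2.6\times10^{-11}$ & $3.0\times10^{-11}$ & $5.5\times10^{-11}$ & $4.5\times10^{-10}$
\end{tabular}
\end{ruledtabular}
\end{table*}

Next we find an interval $q_0\le q\le Q$ on which the step function equals one at every radius. With $1/\mu_*=1/m_\chi+\sqrt3/m_T$, Eq.~\eqref{eq:simple} shows that $\omega_m\ge\sqrt3\,\varpi$ whenever
\begin{equation}
v_e\ge\frac{q}{2\mu_*}+\sqrt3\,\min\left(\bar c,\ \frac{q_*^2}{2m_Tq}\right).
\end{equation}
The first entry of the minimum covers $q\le2\mu_*\delta$, where $\delta$ is a lower bound on the local value of $v_e-\sqrt3\,\bar c$. Hydrostatic support by ideal degenerate electrons gives $v_e^2=v_R^2+2Z(E_F-m_e)/m_T$. Hence $v_e-\sqrt3\,\bar c$ is an explicit function of $p_F$. Its minimum, rounded down in Table~\ref{tab:stars}, lies at $p_F\simeq7m_e$ in the heavy star and at the centre of the light one.

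The second entry, with $v_e\ge v_R$ and the central $q_*$, covers $q_-\le q\le q_+$, where
\begin{equation}
q_\pm=\mu_*v_R\pm\sqrt{\mu_*^2v_R^2-\sqrt3\,\mu_*q_*^2/m_T}.
\end{equation}
For $m_\chi\ge100$ MeV the two intervals overlap in both stars, and we take $Q=q_+$. For lighter DM we take $Q=2\mu_*\delta$. The remaining condition, $\omega_m\ge3\sqrt3\,\epsilon/2$, holds at $q_0$ and at $Q$. It holds between them because $\omega_m$ is concave in $q$.

The $q$ integral in Eq.~\eqref{eq:main} is thus at least
\begin{equation}
I=F_Q^2\left\{\frac{\big[I_1(q/m_\phi)\big]_{q_0}^{\min(q_1,Q)}}{m_\phi\,(q_s+q_1)}+\big[I_2(q)\big]_{q_1}^{Q}\right\},\label{eq:I}
\end{equation}
for $q_0<q_1$, with the second term omitted if $Q<q_1$. The primitives are
\begin{align}
I_1(z)&=\arctan z-\frac{z}{1+z^2},\\
I_2(q)&=\frac{q_*^2}{(q_*^2-m_\phi^2)^2}\ln\frac{q^2+m_\phi^2}{q^2+q_*^2}\nonumber\\
&\quad+\frac{m_\phi^2}{(q_*^2-m_\phi^2)(q^2+m_\phi^2)}.
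\end{align}
We have used $F\ge F_Q=1-Q^2r_T^2/6$, with the rms radius $r_T=2.6$ fm of the Helm distribution~\cite{LewinSmith}. For $m_\chi\le300$ MeV this gives $F_Q^2>0.94$.

As in Ref.~\cite{RQ}, we assume that the captured DM annihilates and deposits its energy in the star, so that $m_\chi C\le L_\gamma$. For a star with $N_T$ ions,
\begin{equation}
g^2\le\frac{4\pi L_\gamma}{\rho_\chi\,\eta\,N_TA^2\,I}.\label{eq:limit}
\end{equation}
Numerically, $g^2I\le4.5\times10^{-23}\,{\rm MeV^{-2}}$ for the heavy star and $g^2I\le3.2\times10^{-22}\,{\rm MeV^{-2}}$ for the light one.

Table~\ref{tab:limits} shows the resulting limits. At $m_\chi=100$ MeV the better of the two stars gives $\sigma_p\le6.2\times10^{-39}\,{\rm cm^2}$ for $m_\phi=1$ MeV and $\sigma_p\le3.8\times10^{-41}\,{\rm cm^2}$ for $m_\phi=10$ MeV. These are weaker than the free-ion limits, which amount to setting $S_{\rm min}=1$. Part of the difference comes from our use of central densities and surface velocities, and integrating Eq.~\eqref{eq:main} over the profile would recover it. The free-ion values themselves are not attainable. At the centre of the heavy star and $q=1$ MeV, the harmonic-lattice weight is $1.7\times10^{-3}$, close to our guaranteed $1.1\times10^{-3}$ and far below one.

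The medium also changes how the limits depend on the mediator and on the star. For $q_0\ll m_\phi\ll\min(q_1,Q)$ we have $I\simeq\pi/(2q_sm_\phi)$, and the heavy star gives
\begin{equation}
g\lesssim1.7\times10^{-11}\left(\frac{m_\phi}{10\,{\rm keV}}\right)^{1/2},
\end{equation}
whereas the free-ion limit is linear in $m_\phi$. Moreover, with free ions the heavy star is the better target by at least a factor of 7 in $g^2$, because of its larger $N_T/L_\gamma$. In Table~\ref{tab:limits} the order is reversed for $m_\phi=0.1$ and 1 MeV, since the softer plasma of the light star is easier to excite.

We now turn to zero-point motion. For a direct comparison with Ref.~\cite{Acevedo}, we take the heavy star, a contact interaction, and the form factor used there, $F^2=e^{-q^2/q_F^2}$ with $q_F=146$ MeV. The rate $C_{\rm rest}$ for ions at rest is at most the right-hand side of Eq.~\eqref{eq:main} with $\eta\,S_{\rm min}$ replaced by $G(\infty)$. Let $t=q_*^2/q_F^2\simeq0.057$. We use Eq.~\eqref{eq:Ssimple} and the standard inequality $\int_0^\infty dy\,e^{-y}/(y+t)<\ln(1+1/t)$ to find
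\begin{equation}
\frac{C}{C_{\rm rest}}\ge\frac{\eta}{G(\infty)}\left[1-t\ln\frac{1+t}{t}-e^{-Q^2/q_F^2}-\frac{q_0^2}{q_F^2}\right].
\end{equation}
For $5\,{\rm GeV}\le m_\chi\le40$ GeV we have $Q>319$ MeV and $q_0<2$ MeV, and therefore
\begin{equation}
C>0.82\,C_{\rm rest}.
\end{equation}
The corresponding limit is $\sigma_p<3\times10^{-43}\,{\rm cm^2}$.

For the same star in M4, Ref.~\cite{Acevedo} reports a reduction of up to two orders of magnitude. In that work the mean squared ion velocity, $3\omega_p/2m_T$, is added to $v_d^2$ in $f_{\rm MB}$. With our central $\omega_p$, this replacement alone lowers $G(\infty)$ by a factor of 24. However, $f_{\rm MB}$ and the focusing factor $1/u$ in Eq.~\eqref{eq:C} describe the DM far from the star, where the ions play no role. Their motion enters only through $S(q,\omega)$, and is fully included in Eq.~\eqref{eq:moments}.

Finally, we separate what is proved from what is assumed. Equation~\eqref{eq:main} is an exact inequality for the optically thin Born rate in the plasma~\eqref{eq:H}. At our limits both stars capture about one sixth of the geometric rate. This is below the threshold used in Ref.~\cite{RQ} to justify the thin limit, but opacity can still give a correction of order unity, which we have not included. The coherent potential $gAn_T/m_\phi^2$ is less than 1\% of the DM kinetic energy throughout Table~\ref{tab:limits}, although it would matter for much lighter mediators. The tabulated DM masses lie above the evaporation masses found in Refs.~\cite{Bell21,Bhattacharjee} for comparable stars.

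The largest uncertainty is astrophysical. If only a fraction $f$ of the annihilation energy stays in the star, for instance because mediators escape, the limit on $g$ scales as $(f\rho_\chi)^{-1/2}$. It disappears for $f\rho_\chi\lesssim130\,{\rm GeV\,cm^{-3}}$, where even geometric capture cannot supply $L_\gamma$. Laboratory and stellar-cooling constraints on the individual couplings apply in addition to ours, and we have not compared with them.

\section{Conclusion}\label{sec:conclusion}

We have derived a lower bound on the rate at which a WD captures DM through a scalar mediator of any mass. It follows from the $f$-sum rule and from an inequality for the third moment of the ion structure factor, and it requires no knowledge of the phase or the excitation spectrum of the plasma. It approaches the acoustic-phonon and free-ion responses in their respective limits.

If M4 contains DM at the commonly assumed density, its WDs constrain sub-GeV DM down to $m_\phi=10$ keV, where $g\le2\times10^{-11}$. For $m_\phi=0.1$--1 MeV and DM masses of 100--300 MeV, an ordinary WD gives a stronger bound than the heaviest one. For contact interactions and DM masses of 5--40 GeV, the capture rate stays above 82\% of its value for ions at rest, so zero-point motion does not appreciably weaken the limits. The bound is not specific to M4, and applies equally to WDs near the Sun or in the Galactic centre.

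\end{document}
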